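\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbf{i}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\Inf}{\mathbb{I}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Spa}{\mathsf{Spa}}
\newcommand{\Div}{\mathsf{Div}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\Mat}{\mathsf{Mat}}
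\newcommand{\Til}{\mathsf{Til}}
\newcommand{\hH}{\widehat{H}}

\title{Tiling hypergraphs from large samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lang proved that a fissile $m$-uniform directed hypergraph on $n\geq n_0(m,s)$ vertices, with $m\mid n$, has a perfect matching if a proportion $1-1/s^2$ of the $s$-sets through each vertex overcome the barriers of space, divisibility and covering. His proof gives a tower-type bound on $n_0$.

We lower the proportion to $1-1/\eu$, which is the best absolute constant, and show that $\log n_0=s/(\log s)^{\Theta(1)}$ for every fixed $m\geq 3$. For $m=3$, we obtain the exact order
\[
\log n_0=\Theta\left(\frac{s\log\log s}{\log s}\right).
\]
The lower bound comes from an obstruction in a large cyclic group, which typical samples do not detect. If the samples have integral perfect matchings of total absolute weight at most $L$, then $n\geq s^{O(1)}L$ suffices, and the linear dependence on $L$ is necessary. As an application, we obtain an explicit error term for the minimum vertex degree threshold of every tile.
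\end{abstract}

\maketitle

\section{Introduction}

A perfect tiling of a hypergraph can be ruled out for three simple reasons. There may be no fractional tiling (space), there may be no tiling with integer weights (divisibility), or some vertex may lie in no tile (covering). Following work of Keevash and Mycroft~\cite{KM} and Han~\cite{Han} on matchings, Lang~\cite{Lang} showed that overcoming these barriers robustly is enough. Here robustness is measured by sampling. For each vertex, a proportion $1-1/s^2$ of the $s$-sets containing it must induce a hypergraph that has none of the three defects. A perfect tiling with $m$-vertex tiles then exists, provided that the order of the host is divisible by $m$ and at least some $n_0(m,s)$. The precise statement is Theorem~\ref{thm:lang} below, and we let $n_0(m,s)$ be the least integer for which it holds.

Larger samples can see sparser edges and smaller margins over a degree threshold. The growth of $n_0$ therefore decides how far the theorem reaches. Lang's proof gives a tower-type bound. He also describes a more efficient way of covering the host with blow-ups, carried out with Sanhueza-Matamala~\cite{LS}, whose requirement on the order is double-exponential in $s$. One might hope that the truth is polynomial. We show that it is slightly less than exponential.

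\begin{theorem}\label{thm:intro}
For every $m\geq 3$, there are $c,C>0$ such that all large multiples $s$ of $m$ satisfy
\[
c\,\frac{s\log\log s}{\log s}\ \leq\ \log n_0(m,s)\ \leq\ C\,\frac{s\log\log s}{(\log s)^{1/\lfloor m/2\rfloor}}\,.
\]
The upper bound persists when the proportion $1-1/s^2$ is lowered to $1-1/\eu$. No smaller constant works for all $m$, however large the host is.
\end{theorem}

The two bounds have the same order when $m=3$. For $m\geq4$, they differ by a factor of less than $\log s$. We also identify the only source of superpolynomial growth, which is the size of the weights in the integral tilings of the samples. When these are polynomial in $s$, samples of size $n^{c}$ are allowed (Theorem~\ref{thm:weights}).

\subsection*{Degree thresholds}
Let $F$ be a $k$-uniform hypergraph ($k$-graph) on $m\geq k\geq2$ vertices. Let $\delta_1(\Til_F)$ be the infimum of all $\delta$ such that, for large $n$ divisible by $m$, every $n$-vertex $k$-graph of minimum vertex degree at least $\delta\binom{n-1}{k-1}$ has a perfect $F$-tiling. The thresholds $\delta_1(\Spa_F)$, $\delta_1(\Div_F)$ and $\delta_1(\Cov_F)$ for the three barriers are defined in the same way (see Section~\ref{sec:framework}). Lang's theorem shows that $\delta_1(\Til_F)$ is their maximum. Their values are unknown for most tiles. Nevertheless, we can bound the error term.

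\begin{theorem}\label{thm:degree}
Let $F$ be a $k$-graph on $m$ vertices, and let $n$ be a large multiple of $m$. Then every $n$-vertex $k$-graph of minimum vertex degree at least $(\delta_1(\Til_F)+\eps)\binom{n-1}{k-1}$ has a perfect $F$-tiling, where
\[
\eps=\sqrt{\log\log n/\log n}\,.
\]
If $\min\{\delta_1(\Div_F),\delta_1(\Cov_F)\}<\delta_1(\Til_F)$, then one may take $\eps=n^{-c}$ for some $c=c(F)>0$.
\end{theorem}

For graphs, K\"uhn and Osthus~\cite{KO} obtained $\eps=O(1/n)$. For hypergraphs, Gao, Han and Zhao~\cite{GHZ} found that error terms governed by Tur\'an numbers can be necessary under codegree conditions.

\subsection*{Overview}
Section~\ref{sec:framework} states our results in full, and Theorem~\ref{thm:intro} is derived there. The upper bounds are proved in Section~\ref{sec:proof} and applied to degree thresholds in Section~\ref{sec:degree}. Section~\ref{sec:constructions} contains the lower bounds, and Section~\ref{sec:conclusion} lists what remains open.

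\section{A quantitative framework}\label{sec:framework}

We work in the setting of~\cite{Lang}, where the possible positions of a tile are recorded as the edges of a directed hypergraph.

\subsection*{Directed hypergraphs}
An \emph{$m$-digraph} $H$ consists of a vertex set $V$ and a set of edges in $V^m$. Entries may repeat. For an edge $e$, the vector $\one_e\in\ZZ^V$ lists the multiplicities of the vertices in $e$, and $|e|$ is the number of distinct entries. We call $e$ \emph{injective} if $|e|=m$, and a \emph{$v$-edge} if $v$ occurs in it exactly once. A \emph{matching} is a set of disjoint injective edges. It is \emph{perfect} if it covers $V$. For $S\subseteq V$, the digraph $H[S]$ consists of the edges with all entries in $S$.

Every edge can be written as $x\circ\pi=(x_{\pi(1)},\dots,x_{\pi(m)})$, where $x_1,\dots,x_k$ are its distinct entries in order of first appearance and $\pi\colon[m]\to[k]$ is a surjection. We call $\pi$ the \emph{pattern} of the edge. There are at most $m^m$ patterns.

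\begin{definition}[Fissility]
An $m$-digraph $H$ is \emph{fissile} if the following holds for every pattern $\pi\colon[m]\to[k]$ and all disjoint vertex sets $X_1,\dots,X_k$ with $|X_i|=|\pi^{-1}(i)|$. If $x\circ\pi\in H$ for all $x\in X_1\times\dots\times X_k$, then $H$ has an injective edge in $X_{\pi(1)}\times\dots\times X_{\pi(m)}$.
\end{definition}

This is equivalent to the definition in~\cite{Lang}. An $m$-graph becomes a fissile $m$-digraph if we take all orderings of its edges. For $k$-graphs $F$ and $G$ with $V(F)=[m]$, the homomorphisms from $F$ to $G$ form a fissile $m$-digraph $H(F;G)$, whose perfect matchings are the perfect $F$-tilings of $G$.

\subsection*{Barriers and robustness}
Consider the equation $\sum_{e\in H}w(e)\one_e=\one$, where $\one$ is the all-ones vector. We write $H\in\Spa$ if it has a non-negative real solution, and $H\in\Div$ if it has an integer solution. We write $H\in\Cov$ if $H$ has a $v$-edge for every vertex $v$, and $H\in\Mat$ if $H$ has a perfect matching. So $\Mat\subseteq\Spa\cap\Div\cap\Cov$. A $k$-graph $G$ satisfies $\Spa_F$, $\Div_F$ or $\Cov_F$ if $H(F;G)$ has the corresponding property.

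\begin{definition}[Robustness]
An $n$-vertex $m$-digraph $H$ satisfies a property $\mathsf P$ \emph{$(\delta,r,s)$-robustly} if every $r$-set of vertices lies in at least $\delta\binom{n-r}{s-r}$ sets $S$ of size $s$ with $H[S]\in\mathsf P$.
\end{definition}

By averaging, this implies $(\delta,1,s)$-robustness. The main result of~\cite{Lang} reads as follows.

\begin{theorem}[Lang]\label{thm:lang}
For $2\leq m\leq s$, there is $n_0$ with the following property. If $H$ is a fissile $m$-digraph on $n\geq n_0$ vertices, $m\mid n$ and $H$ satisfies $\Spa\cap\Div\cap\Cov$ $(1-1/s^2,1,s)$-robustly, then $H\in\Mat$.
\end{theorem}

The hypothesis can only hold when $m\mid s$.

\subsection*{Sufficient conditions}
For $1\leq r<s$, set
\[
\delta^*(r,s)=\max\left\{\frac12,\ 1-\Big(1-\frac1s\Big)^{s-r}\right\}
\qquad\text{and}\qquad
g_m(s)=\frac{s\log\log s}{(\log s)^{1/\lfloor m/2\rfloor}}\,,
\]
with the convention $g_m(2)=1$. Logarithms are natural unless a base is shown.

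\begin{theorem}[Main result]\label{thm:main}
For all $m\geq2$ and $\eps>0$, there is $C$ such that the following holds whenever $s\geq m$, $1\leq r<s$ and $\delta\geq\delta^*(r,s)+\eps/s$. Let $H$ be a fissile $m$-digraph on
\[
n\geq\exp\big(Cg_m(s)\big)
\]
vertices with $m\mid n$. If $H$ satisfies $\Spa\cap\Div\cap\Cov$ $(\delta,r,s)$-robustly, then $H$ has a perfect matching.
\end{theorem}

Since $(s-1)\log(1-1/s)\geq-1+1/(2s)$, we have $\delta^*(1,s)+1/(6s)\leq1-1/\eu$. So the theorem applies with $r=1$ and $\delta=1-1/\eu$ for every $s$, with $C$ depending only on $m$.

To state the polynomial version, define the \emph{cost} $\|x\|_H$ of a vector $x\in\ZZ^{V(H)}$ as the minimum of $\sum_e|c_e|$ over all ways of writing $x=\sum_{e\in H}c_e\one_e$ with integers $c_e$. The cost is infinite if there is no such way. We write $H\in\Div^L$ if $\|\one\|_H\leq L$.

\begin{theorem}\label{thm:weights}
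For every $m\geq2$, there is $C$ such that the following holds whenever $s\geq m$, $1\leq r<s$, $L\geq1$, $\mu>0$ and $\delta\geq\delta^*(r,s)+\mu$. Let $H$ be a fissile $m$-digraph on $n\geq(s/\mu)^CL$ vertices with $m\mid n$. If $H$ satisfies $\Spa\cap\Div^L\cap\Cov$ $(\delta,r,s)$-robustly, then $H$ has a perfect matching.
\end{theorem}

\subsection*{Optimality}
Our lower bounds hold already for ordinary hypergraphs.

\begin{theorem}\label{thm:lower}
For every $m\geq3$, there is $c>0$ such that the following holds for all large multiples $s$ of $m$. For every multiple $n$ of $m$ with $s^3\leq n\leq\exp(cg_3(s))$, there is an $n$-vertex $m$-graph without a perfect matching that satisfies $\Spa\cap\Div^L\cap\Cov$ $(1-1/s^2,1,s)$-robustly, where $L=s^2n$.
\end{theorem}

In this range of $L$, Theorem~\ref{thm:weights} is therefore sharp up to a power of $s$, for every $m\geq3$.

\begin{proposition}\label{pro:constant}\leavevmode
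\begin{enumerate}[(a)]
\item For every $\delta<1-1/\eu$, there is $m$ such that, for every multiple $s$ of $m$ and all large multiples $n$ of $m$, some $n$-vertex $m$-graph outside $\Mat$ satisfies $\Mat$ $(\delta,1,s)$-robustly.
\item For $1\leq r<s$, $\delta<\delta^*(r,s)$ and all large multiples $n$ of $s$, some $n$-vertex $s$-graph outside $\Mat$ satisfies $\Mat$ $(\delta,r,s)$-robustly.
\end{enumerate}
\end{proposition}

Theorem~\ref{thm:intro} follows from Theorems~\ref{thm:main} and~\ref{thm:lower} and Proposition~\ref{pro:constant}(a).

\subsection*{Related work}
The value $\delta^*(r,s)$ is the minimum $r$-degree threshold for perfect matchings in $s$-graphs. This is known through the reductions of Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{AFH} and Ferber and Jain~\cite{FJ}, together with the recent proofs of Feige's conjecture~\cite{FHW,NW}. Lang already remarked that $1-1/s^2$ is not optimal, and our constant comes from adapting those reductions. The principal new contribution concerns the order of the host.

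Our absorption argument is a version, with polynomial bounds, of Han's lattice-based method~\cite{Han}; see also~\cite{GH,HT}. That method builds on the absorbers of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, the reachability of Lo and Markstr\"om~\cite{LM} and the lattices of~\cite{KM}. The subexponential bound requires an entropy estimate for lattices. It is inspired by bounds on locally decodable and locally correctable codes due to Katz and Trevisan~\cite{KT}, Kerenidis and de Wolf~\cite{KW} and Iceland and Samorodnitsky~\cite{IS}.

\section{Proof of the main results}\label{sec:proof}

\subsection*{Proof outline}
The proof of Theorem~\ref{thm:lang} finds complete blow-ups of entire samples, which is expensive. We only blow up single edges. The covering property then allows us to divide almost all vertices into polynomially many classes of interchangeable vertices. The space property gives an almost perfect matching with polynomial error. To complete it, we have to correct the number of uncovered vertices in each class. Most of this correction can be done with real coefficients, and integer solutions are only needed for the rounding error. This leaves a question about lattices: how much does it cost to move one unit of weight from one vertex to another?

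\subsection*{Details}
A \emph{transferral} is a vector $\one_u-\one_v$, where $\one_u$ is the unit vector at $u$. We call $H$ \emph{$(\mu,s,L)$-linked} if, for all distinct vertices $u$ and $v$, a uniformly random $2s$-set $S$ containing them satisfies $\|\one_u-\one_v\|_{H[S]}\leq L$ with probability at least $\mu$.

\begin{proposition}[Absorption]\label{pro:absorption}
For every $m\geq2$, there is $C$ such that the following holds for $s,r,L,\mu,\delta$ as in Theorem~\ref{thm:weights}. Let $H$ be a fissile $(\mu,s,L)$-linked $m$-digraph on $n\geq(s/\mu)^CL$ vertices with $m\mid n$. If $H$ satisfies $\Spa\cap\Cov$ $(\delta,r,s)$-robustly, then $H$ has a perfect matching.
\end{proposition}

\begin{proposition}[Cheap transferrals]\label{pro:lattice}
For every $m\geq2$, there is $C$ such that the following holds for all large $N$. Let $R$ be an $N$-vertex $m$-digraph with $R[U]\in\Cov$ for at least $2^N/N^3$ sets $U\subseteq V(R)$. Then every transferral of finite cost in $R$ has cost at most $\exp(Cg_m(N))$.
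\end{proposition}

Transferrals arise by comparing two samples. We abbreviate $Z\cup\{u\}$ to $Z+u$.

\begin{observation}\label{obs:pair}
Suppose that $H$ has $n\geq4s/\mu$ vertices and satisfies $\mathsf P$ $(1/2+\mu,1,s)$-robustly. For $u\neq v$, let $Z$ be a uniformly random $(s-1)$-set avoiding $u$ and $v$. Then $H[Z+u]$ and $H[Z+v]$ both satisfy $\mathsf P$ with probability at least $3\mu/2$.
\end{observation}

\begin{proof}
A proportion at most $s/n\leq\mu/4$ of the $s$-sets containing $u$ also contain $v$, and vice versa. So each of the two events has probability at least $1/2+3\mu/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
If $H[Z+u],H[Z+v]\in\Div^L$, then subtracting the two solutions shows that $\one_u-\one_v$ has cost at most $2L$ in $H[Z+u+v]$. We can generate $Z$ by first choosing a random $2s$-set $S\ni u,v$ and then a random $(s-1)$-subset of $S\sm\{u,v\}$. Hence $H$ is $(\mu,s,2L)$-linked by Observation~\ref{obs:pair}, and Proposition~\ref{pro:absorption} applies.
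\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\mu=\eps/s$. If $s$ is bounded in terms of $m$ and $\eps$, then there are boundedly many $s$-vertex $m$-digraphs, and Theorem~\ref{thm:weights} applies with a constant $L$. So let $s$ be large.

Fix $u\neq v$, and generate $S$ and $Z$ as above. By Observation~\ref{obs:pair}, with probability at least $\mu$ the set $S$ is such that a proportion at least $\mu/2$ of the choices of $Z$ have $H[Z+u],H[Z+v]\in\Div\cap\Cov$. For such an $S$, the transferral $\one_u-\one_v$ has finite cost in $H[S]$. Moreover, the number of sets $U\subseteq S$ with $H[U]\in\Cov$ is at least
\[
\frac\mu2\binom{2s-2}{s-1}\geq\frac{\mu}{16s}\,2^{2s}\geq\frac{2^{2s}}{(2s)^3}\,.
\]
By Proposition~\ref{pro:lattice}, $H$ is $(\mu,s,L)$-linked with $\log L=O(g_m(s))$. Since also $\log(s/\mu)=O(g_m(s))$, we conclude by Proposition~\ref{pro:absorption}.
\end{proof}

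When $m=2$, a transferral has finite cost precisely if its two vertices are joined by a walk of even length. So $L=4s$ suffices in the last proof, and $n_0(2,s)$ is at most polynomial in $s$.

\subsection{Preliminaries}
In this section, implicit constants depend only on $m$. For $0<x,y\leq1/2$, we write $x\ggg y$ to mean that $y\leq x^C$ for a sufficiently large $C=C(m)$. We may assume that $\mu\leq1/2$, since otherwise $\delta>1$.

We need two external results. The first is the sharp form of Feige's inequality, due to Fu, Han, Wang, Yan, Zhang and Zhou~\cite[Theorem~1.1]{FHW}. A short proof is given in~\cite{MS}.

\begin{theorem}\label{thm:feige}
Let $1\leq r<s$ be integers, and let $X_1,\dots,X_{s-r}$ be independent non-negative random variables of mean at most $1$. Then $\Pr(\sum_iX_i\geq s)\leq1-(1-1/s)^{s-r}$.
\end{theorem}

For Lang's value $\delta=1-1/s^2$, Markov's inequality could be used instead. The second result is due to Molloy and Reed~\cite{MR}, and we use it in the form recorded in~\cite{EGJ}.

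\begin{theorem}\label{thm:MR}
Let $\Delta$ be large in terms of $m$. Suppose that an $m$-graph has maximum degree at most $\Delta$, and that any two vertices lie in at most $\Delta^{1/2}$ common edges. Then its edges can be partitioned into at most $\Delta+\Delta^{1-1/(2m)}\log^5\Delta$ matchings.
\end{theorem}

We also use the count behind Erd\H{o}s' theorem on complete partite hypergraphs~\cite{Erd}.

\begin{observation}\label{obs:boxes}
Let $|V|=n$, let $E\subseteq V^k$ have size at least $\gamma n^k$, and let $a_1,\dots,a_k$ be positive integers with sum $p\leq m$. Then there are at least $(\gamma^{2^m}-m^2/n)n^p/m!$ choices of disjoint sets $X_1,\dots,X_k$ with $|X_i|=a_i$ and $X_1\times\dots\times X_k\subseteq E$.
\end{observation}

\begin{proof}
For each $i$, draw $a_i$ vertices independently. Applying Jensen's inequality to one coordinate at a time shows that all transversals lie in $E$ with probability at least $\gamma^{a_1\cdots a_k}\geq\gamma^{2^m}$. A vertex is repeated with probability at most $m^2/n$.
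\end{proof}

Let $\hH$ be the $m$-graph formed by the vertex sets of the injective edges of $H$. The \emph{link} of a vertex $v$ consists of the $(m-1)$-sets $T$ with $T+v\in\hH$. Its \emph{density} is its size divided by $\binom n{m-1}$.

\begin{lemma}\label{lem:links}
Let $1/s\ggg\eps\ggg1/n$. If a fissile $n$-vertex $m$-digraph satisfies $\Cov$ $(1/2,1,s)$-robustly, then all links have density at least $\eps$.
\end{lemma}

\begin{proof}
A random $s$-set through $v$ contains a given $v$-edge $e$ with probability at most $(s/n)^{|e|-1}$, and it contains some $v$-edge with probability at least $1/2$. So for some pattern $\pi\colon[m]\to[k]$ and some position of $v$, there are $\Omega(s^{-m}n^{k-1})$ such edges. Apply Observation~\ref{obs:boxes} to the other $k-1$ coordinates, and use fissility.
\end{proof}

\subsection{Almost perfect matchings}
The aim of this subsection is the following statement.

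\begin{lemma}\label{lem:almost}
Let $\mu/s\geq\eta\ggg1/n$ and $\delta\geq\delta^*(r,s)+\mu$. If a fissile $n$-vertex $m$-digraph $H$ satisfies $\Spa$ $(\delta,r,s)$-robustly, then some matching of $H$ misses at most $\eta n$ vertices.
\end{lemma}

A \emph{fractional matching} is a non-negative weighting $w$ with $\sum_ew(e)\one_e\leq\one$. Its \emph{size} is $\sum_ew(e)$. We first find a large fractional matching in which no edge is heavy.

\begin{lemma}\label{lem:flat}
Let $\mu/s\geq\eps\ggg1/n$ and $K=\eps^{-2m-3}$, and let $H$ be as in Lemma~\ref{lem:almost}. Then $H$ has a fractional matching $w$ of size at least $(1-\eps)n/m$ with $w(e)\leq Kn^{1-|e|}$ for all $e\in H$.
\end{lemma}

\begin{proof}
Otherwise, linear programming duality gives $y_v,z_e\geq0$ with
\[
\langle y,\one_e\rangle+z_e\geq m\quad\text{for all }e\in H,
\qquad
\sum_vy_v+K\sum_en^{1-|e|}z_e<(1-\eps)n\,.
\]
Put $z(S)=\sum_{e\in H[S]}z_e$. Suppose that $|S|=s$ and $H[S]\in\Spa$. Summing the constraints against a perfect fractional matching of $H[S]$, whose weights are at most $1$, gives
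\begin{equation}\label{eq:dual}
\sum_{v\in S}y_v+z(S)\geq s\,.
\end{equation}

Let $U$ consist of $\lceil\eps n/2\rceil$ vertices with smallest $y_v$, and let $y_0=\max_{v\in U}y_v$. At least $(1-\eps/2)n$ vertices have $y_v\geq y_0$, so $y_0\leq1$. Hence $y'_v=\max\{y_v,y_0\}$ has average less than $b=1-\eps/2$. In particular, $y_0<b$.

Choose $v_1,\dots,v_r\in U$ and $v_{r+1},\dots,v_s\in V(H)$ independently and uniformly, and let $S$ be the set they form. With probability at least $\delta-s^2/|U|>\delta-\mu/2$, they are distinct and $H[S]\in\Spa$. An edge $e$ lies in $S$ with probability at most $(s/|U|)^{|e|}\leq\eps^{-2m}n^{-|e|}$. So $\Exp z(S)\leq\eps^3$, and $\Pr(z(S)>\eps/2)\leq2\eps^2\leq\mu/2$. By~\eqref{eq:dual}, with probability greater than $\delta^*(r,s)$ we have $ry_0+\sum_{i>r}y'_{v_i}\geq sb$, that is,
\[
\sum_{i>r}\frac{y'_{v_i}-y_0}{b-y_0}\geq s\,.
\]
This contradicts Theorem~\ref{thm:feige}.
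\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:almost}]
Let $\eta\ggg\eps\ggg1/n$, write $V=V(H)$, and take $w$ from Lemma~\ref{lem:flat}. We move its weight to $\hH$ by taking conditionally independent copies of repeated vertices.

Fix a pattern $\pi\colon[m]\to[k]$, and put $a_i=|\pi^{-1}(i)|$. Define $f\colon V^k\to[0,K]$ by $f(x)=n^{k-1}w(x\circ\pi)$ if $x\circ\pi$ is an edge of pattern $\pi$, and $f(x)=0$ otherwise. With $\Exp$ denoting uniform averages, these edges have total weight $n\Exp f$, and they put load $\sum_ia_i\Exp[f\mid x_i=v]$ on a vertex $v$.

Given a function $f(x,y)\geq0$, where $x$ is one coordinate and $y$ stands for the others, let $\bar f(y)=\Exp_xf(x,y)$. To \emph{split} $x$ into $a$ copies is to pass to
\[
f'(x^1,\dots,x^a,y)=\bar f(y)^{1-a}\prod_{j=1}^af(x^j,y)\quad\text{if }\bar f(y)\geq\eps,
\]
with $f'=0$ otherwise. Averaging $f'$ over all copies but one returns $f$ where $\bar f\geq\eps$, and zero elsewhere. So no marginal increases, and $\Exp f'\geq\Exp f-\eps$. Moreover, $\max f'\leq\eps^{1-a}(\max f)^a$, and $f'>0$ implies that $f(x^j,y)>0$ for every $j$.

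Split the $i$th coordinate into $a_i$ copies for $i=1,\dots,k$ in turn. This gives a function $f^*\leq\eps^{-O(1)}$ on $V^m$. Set it to zero on tuples with a repeated entry, which lowers its mean by at most $\eps$. All transversals of a tuple in the support of $f^*$ lie in the support of $f$. By fissility, the entries of such a tuple form an edge of $\hH$, to which we add weight $n^{1-m}f^*$. Summing over all tuples and patterns gives a fractional matching $w'$ of $\hH$ of size at least $(1-\eta/2)n/m$, with all weights at most $n^{9/8-m}$.

Now keep each edge $e\in\hH$ independently with probability $n^{1/2}w'(e)$. The expected degrees are at most $n^{1/2}$, and the expected number of edges through any two vertices is at most $1$. By Chernoff's bound, some outcome satisfies the assumptions of Theorem~\ref{thm:MR} with $\Delta=n^{1/2}+n^{1/3}$ and has at least $n^{1/2}\sum_ew'(e)-n$ edges. The largest matching in the resulting partition has at least $(1-n^{-1/(5m)})\sum_ew'(e)\geq(1-\eta)n/m$ edges.
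\end{proof}

\subsection{Absorption}

\begin{proof}[Proof of Proposition~\ref{pro:absorption}]
Choose
\[
\mu/s\ggg\eps\ggg\gamma\ggg\kappa\ggg\lambda\ggg\rho\ggg\eta\ggg L/n\,,
\]
where each of $\eps,\dots,\eta$ is a fixed power of its predecessor. By Lemma~\ref{lem:links}, all links have density at least $\eps$. Call two vertices \emph{twins} if the intersection of their links has density at least $\eps^2/100$.

\begin{claim}\label{cla:partition}
There is a partition $V_0,V_1,\dots,V_d$ of $V(H)$ with $|V_0|\leq\gamma n$ such that, for each $i\geq1$, we have $|V_i|\geq\gamma^2n$ and any two vertices of $V_i$ have at least $\gamma^2n$ common twins.
\end{claim}

\begin{proof}[Proof of the claim]
It suffices to find one such class in any set $U$ of at least $\gamma n$ vertices. We use dependent random choice as in~\cite{SSV}. Let $U'$ consist of the vertices of $U$ whose link contains a uniformly random $(m-1)$-set, and let $b$ count the ordered pairs in $U'$ that are not twins. Then $\Exp|U'|^2\geq\eps^2|U|^2$ and $\Exp b\leq\eps^2|U|^2/100$. So some outcome has $|U'|^2-50b\geq\eps^2|U|^2/2$. Then $|U'|\geq\eps|U|/2$, and at least half of the vertices of $U'$ are twins with at least three quarters of $U'$. These vertices form the desired class.
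\end{proof}

Note that $d\leq\gamma^{-2}$. For a set or an edge $X$ avoiding $V_0$, the \emph{index vector} $\ind(X)\in\ZZ^d$ counts its vertices in each class, with multiplicity. Call $a\in\ZZ^d$ \emph{popular} if
\[
\sum_{e\in H\colon\ind(e)=a}n^{-|e|}\geq\kappa\,.
\]
Edges have at most $d^m$ different index vectors. Since $\hH$ has $\Omega(\eps n^m)$ edges avoiding $V_0$, there is a popular vector $a_0$. If $a$ is popular, then for some $k$ there are $\Omega(\kappa n^k)$ edges with index vector $a$ that share a pattern $\pi\colon[m]\to[k]$ and the class of each entry. Observation~\ref{obs:boxes} and fissility show that
\begin{equation}\label{eq:popular}
\text{$\hH$ has at least $\lambda n^m$ edges with index vector $a$, for every popular $a$.}
\end{equation}

\begin{claim}\label{cla:solve}
Every non-negative $x\in\ZZ^d$ with $m\mid\|x\|_1$ is an integer combination $\sum_ac_aa$ of popular vectors with $\sum_a|c_a|\leq2s\|x\|_1+2md^mL$.
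\end{claim}

\begin{proof}[Proof of the claim]
For distinct $i,j\in[d]$, choose $u\in V_i$, $v\in V_j$ and a $2s$-set $S\ni u,v$ uniformly. The set $S$ meets $V_0$ with probability at most $2s\gamma\leq\mu/4$. Its distribution is pointwise at most $\gamma^{-4}$ times the uniform one. So $H[S]$ has an edge with an unpopular index vector with probability at most $\gamma^{-4}(2s)^md^m\kappa\leq\mu/4$.

Since $H$ is linked, it follows that the transferral $\one_i-\one_j\in\ZZ^d$ is an integer combination of popular vectors whose coefficients have $\ell_1$-norm at most $L$. By Observation~\ref{obs:pair}, with probability at least $\mu$ there is an $(s-1)$-set $Z\subseteq S\sm\{u,v\}$ with $H[Z+u],H[Z+v]\in\Spa$. So $\one_i-\one_j$ is also a real combination of popular vectors with norm at most $2s/m\leq s$.

The vector $x-(\|x\|_1/m)a_0$ is a sum of at most $\|x\|_1$ transferrals. Hence $x$ is a real combination of popular vectors with norm at most $2s\|x\|_1$. Round its coefficients towards zero. The error $x'$ is an integer vector with $\|x'\|_1\leq md^m$. Its coordinate sum is $pm$ for an integer $p$ with $|p|\leq d^m$. So $x'-pa_0$ is a sum of at most $md^m$ transferrals, and for these we use the integer combinations.
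\end{proof}

Let $X=\{x_1,\dots,x_m\}$ be a set with a popular index vector, and put $q=2m^2$. An \emph{absorber} for $X$ is a $q$-set $Q$ disjoint from $X$ such that $\hH[Q]$ and $\hH[Q\cup X]$ have perfect matchings. To build one, pick an edge $Y=\{y_1,\dots,y_m\}\in\hH$ with $y_i$ in the class of $x_i$. For each $i$, pick a common twin $z_i$ of $x_i$ and $y_i$, a set $T_i$ in the links of $x_i$ and $z_i$, and a set $T'_i$ in the links of $z_i$ and $y_i$. If these choices are disjoint from each other and from $X$, their union is an absorber. The two matchings are
\[
\{T_i+z_i,\ T'_i+y_i\colon i\in[m]\}\qquad\text{and}\qquad\{Y\}\cup\{T_i+x_i,\ T'_i+z_i\colon i\in[m]\}\,.
\]
Only $O(n^{q-1})$ choices fail to be disjoint. By~\eqref{eq:popular} and Claim~\ref{cla:partition}, $X$ has at least $\rho\binom nq$ absorbers.

Draw $\lceil\rho^2n\rceil$ independent uniform $q$-sets. By Chernoff's bound, with probability at least $3/4$ they include at least $\rho^3n/2$ absorbers for every such $X$. The expected number of intersecting pairs is $O(\rho^4n)$. So there is such an outcome with at most $\rho^3n/8$ intersecting pairs. Delete the sets in these pairs and the sets without a perfect matching. We obtain a family $\mathcal Q$ of disjoint sets that contains at least $\rho^3n/4$ absorbers for each $X$.

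Next, use~\eqref{eq:popular} to select greedily a matching $M_1$, disjoint from $\bigcup\mathcal Q$, with $\lceil\rho^4n\rceil$ edges of every popular index vector. This is possible because fewer than $\lambda n$ vertices are used altogether. Then greedily cover the remaining vertices of $V_0$ with a further disjoint matching $M_2$, using that links have density at least $\eps\ggg\gamma$. The set $A$ of all vertices used so far has size at most $(m+1)\gamma n$.

For each $r$-set outside $A$, a proportion at most $s|A|/n\leq\mu/2$ of the $s$-sets containing it meet $A$. So $H-A$ satisfies $\Spa$ $(\delta-\mu/2,r,s)$-robustly. By Lemma~\ref{lem:almost}, it has a matching $M_3$ whose uncovered set $D$ has size at most $\eta n$. Note that $D$ avoids $V_0$ and that $m$ divides $|D|$.

By Claim~\ref{cla:solve}, we have $\ind(D)=\sum_ac_aa$ with $\sum_a|c_a|\leq2s\eta n+2md^mL\leq\rho^4n$. For each $a$ with $c_a<0$, remove $|c_a|$ edges with index vector $a$ from $M_1$ and add their vertices to $D$. The enlarged set has index vector $\sum_{c_a>0}c_aa$. It can therefore be partitioned into at most $\rho^4n$ sets of size $m$ with popular index vectors. Match each of them together with its own absorber from $\mathcal Q$, and match every other member of $\mathcal Q$ internally. Together with $M_2$, $M_3$ and the rest of $M_1$, this gives a perfect matching.
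\end{proof}

\subsection{Cheap transferrals}
It remains to prove Proposition~\ref{pro:lattice}. Fix $R$ as in its statement, write $V=V(R)$, and put
\[
\tau=\lfloor\tfrac13\log_2N\rfloor,\qquad t=\lfloor\tau/m\rfloor,\qquad h=\lfloor m/2\rfloor,\qquad\beta=t^{-1/h}\,.
\]
Thus $N\beta\log t=\Theta(g_m(N))$. The covering assumption is used only in the next lemma.

\begin{lemma}\label{lem:disjoint}
There is a set $Z\subseteq V$ with $|Z|\leq\sqrt N$ such that every $v\notin Z$ has $t$ (not necessarily distinct) $v$-edges, no two of which share a vertex outside $Z+v$.
\end{lemma}

\begin{proof}
Call a pair $(v,T)$ a \emph{blocker} if $v\notin T$, $|T|\leq\tau$ and $T$ meets every $v$-edge. Take a maximal family of blockers whose sets $T+v$ are disjoint. Let $p$ be its size, and let $Z$ be the union of these sets. If $R[U]\in\Cov$, then no blocker has $U\cap(T+v)=\{v\}$. Considering a uniformly random $U$ gives $N^{-3}\leq(1-2^{-\tau-1})^p$. Hence $|Z|\leq(\tau+1)p\leq\sqrt N$.

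For $v\notin Z$, choose the edges one at a time. At each step, let $T$ be the set of vertices outside $Z+v$ used so far. Then $|T|\leq mt\leq\tau$, and $(v,T)$ is not a blocker by maximality. So some $v$-edge avoids $T$.
\end{proof}

We now add noise that hides small combinations of edges. Let $\eta_e$ for $e\in R$ and $\eta_z$ for $z\in Z$ be independent and uniform on $[N]$, and set
\[
W_1=\sum_{e\in R}\eta_e\one_e,\qquad W_2=\sum_{z\in Z}\eta_z\one_z,\qquad W=W_1+W_2\,.
\]
Write $\Ent$ for entropy and $\Inf$ for mutual information. For a finitely supported random vector $Y\in\ZZ^V$ independent of the noise, let
\[
\phi(Y)=\Inf(Y;Y+W)=\Ent(Y+W)-\Ent(W)\,.
\]
The key point is that little information about a bounded vector survives the noise.

\begin{lemma}[Entropy Lemma]\label{lem:entropy}
If $\|Y\|_\infty\leq2m$ always holds, then $\phi(Y)=O(N\beta\log t)$.
\end{lemma}

We first deduce the proposition. The idea is to shorten a long representation by finding two partial sums that nearly coincide, as in the proximity bound of Eisenbrand and Weismantel~\cite{EW}.

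\begin{proof}[Proof of Proposition~\ref{pro:lattice}]
We use the rounding argument of Beck and Fiala~\cite{BF}. Any reals $b_e$ can be rounded up or down to integers so that each coordinate of $\sum_eb_e\one_e$ changes by at most $m$. Indeed, call a vertex active if its total multiplicity in the edges with non-integral coefficient exceeds $m$. There are fewer active vertices than such edges. So we can move these coefficients, keeping the sums at active vertices fixed, until one more becomes integral. Repeat this step. Once a vertex is inactive, its sum changes by at most $m$.

Let $x=\sum_ec_e\one_e$ be a transferral, where $c$ is integral and $L=\|c\|_1$ is minimal. Let $J=\lceil\exp(C'g_m(N))\rceil$ for a large $C'=C'(m)$. For $j\in[J]$, round $jc/J$ as above to an integer vector $c^j$, and put $y_j=\sum_ec^j_e\one_e$. Then $\|y_j\|_\infty\leq m+1$. Let $\mathbf j$ be uniform on $[J]$ and independent of the noise. Lemma~\ref{lem:entropy} gives
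\[
\Inf(\mathbf j;y_{\mathbf j}+W_1)\leq\Inf\big(\mathbf j;(y_{\mathbf j}+W,W_2)\big)\leq\phi(y_{\mathbf j})+\sqrt N\log N<\log J\,.
\]
So $y_{\mathbf j}+W_1$ does not determine $\mathbf j$. Hence there are $i<j$ with $y_j-y_i=\sum_ed_e\one_e$ for integers $|d_e|\leq N$. The vector $c-(c^j-c^i)+d$ also represents $x$. Since $R$ has at most $N^m$ edges, minimality yields
\[
L\leq\Big(1-\frac{j-i}J\Big)L+(N+2)N^m\,.
\]
Therefore $L\leq J(N+2)N^m$, as required.
\end{proof}

For Lemma~\ref{lem:entropy}, we need three facts about finitely supported random variables. The first is the inequality of Kaimanovich and Vershik~\cite{KV}: if $X,Y,Y'$ are independent, then
\begin{equation}\label{eq:KV}
\Ent(X+Y+Y')-\Ent(X+Y')\leq\Ent(X+Y)-\Ent(X)=\Inf(Y;X+Y)\,.
\end{equation}
Secondly, if $Y$ takes $O(1)$ values and $\Pr(X\neq X')\leq p\leq1/2$, then
\begin{equation}\label{eq:coupling}
\Inf(Y;X)\leq\Inf(Y;X')+O(p\log(1/p))\,.
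\end{equation}
Indeed, if $E$ is the indicator of $X\neq X'$, then $\Inf(Y;X\mid X')\leq\Ent(E)+\Inf(Y;X\mid X',E)\leq\Ent(E)+O(p)$. The third fact says that a binomial variable hides a biased bit.

\begin{observation}\label{obs:bit}
Let $B$ be Bernoulli with mean $\beta\leq1/2$, and let $\Sigma\sim\mathrm{Bin}(j,1/2)$ be independent of $B$, where $j\geq0$. Then
\[
\Inf(B;\Sigma\pm B)=O\Big(\frac{\beta}{j+1}+\beta2^{-j}\log\frac1\beta\Big)\,.
\]
\end{observation}

\begin{proof}
By symmetry, we may take the plus sign. Let $P$ and $P'$ be the laws of $\Sigma$ and $\Sigma+1$. For every law $M$, the mutual information is at most $(1-\beta)D(P\|M)+\beta D(P'\|M)$, where $D$ is relative entropy. Let $M$ put mass $\gamma=\beta2^{-j}$ on $j+1$ and equal $(1-\gamma)P$ elsewhere. Then $D(P\|M)\leq2\gamma$. Indexing the value $x\in[j]$ by $u=j+1-x$, we also have
\[
D(P'\|M)\leq2\gamma+2^{-j}\log\frac1\beta+\sum_{u=1}^jP(u)\log\Big(\frac{j+1}u-1\Big)\,.
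\]
Now use $\log y\leq y-1$ and $\frac1u\leq\frac1{u+1}+\frac3{(u+1)(u+2)}$. Since $\Exp\frac1{\Sigma+1}\leq\frac2{j+1}$ and $\Exp\frac1{(\Sigma+1)(\Sigma+2)}\leq\frac4{(j+1)(j+2)}$, the last sum is at most $12/(j+2)+2^{1-j}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
We first bound $\phi$ along a random walk with sparse steps. Let
\[
\zeta=\sum_{v\in V}\sum_{i=1}^m(B^+_{v,i}-B^-_{v,i})\one_v\,,
\]
where all $B^\pm_{v,i}$ are independent Bernoulli variables of mean $\beta$. Let $\zeta_1,\zeta_2,\dots$ be independent copies of $\zeta$, and put $\xi_k=\zeta_1+\dots+\zeta_k$ and $K=t^5$. The first step satisfies $\phi(\xi_1)\leq\Ent(\zeta)=O(N\beta\log t)$. Later steps add less.

\begin{claim}\label{cla:step}
Let $k\in[K]$ and $v\notin Z$, and let $B$ be a further independent Bernoulli variable of mean $\beta$. Then
\[
\Inf(B;\xi_k+W\pm B\one_v)=O\big(\beta/k+\beta\eu^{-k/4}\log t+N^{-1/2}\big)\,.
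\]
\end{claim}

\begin{proof}[Proof of the claim]
Take the $v$-edges $e_1,\dots,e_t$ from Lemma~\ref{lem:disjoint}, and obtain $a_j$ from $\one_{e_j}$ by setting the coordinates in $Z+v$ to zero. The vectors $a_j$ have disjoint supports. Since $\|a_j\|_1\leq m-1\leq2h$, we can write $a_j=a_j^++a_j^-$ with non-negative integer vectors of $\ell_1$-norm at most $h$.

The restriction of $\zeta_i$ to the support of $a_j$ takes each of the values $a_j^+$ and $-a_j^-$ with probability at least $\beta^h(1-\beta)^{2m^2}\geq1/(2t)$. We may therefore sample it as follows. With probability $1/(2t)$, it equals $-a_j^-+\sigma_{ij}a_j$ for a fair bit $\sigma_{ij}\in\{0,1\}$. Otherwise, it is drawn from a suitable residual distribution. These restrictions are independent for different pairs $(i,j)$. Hence
\[
\xi_k=\xi'+\sum_{(i,j)\in\cJ}\sigma_{ij}a_j\,,
\]
where $\cJ$ contains each element of $[k]\times[t]$ independently with probability $1/(2t)$, and the bits $\sigma_{ij}$ are independent of $(\xi',\cJ)$. Let $\Sigma=\sum_{\cJ}\sigma_{ij}$ and $\Lambda=\sum_{\cJ}\sigma_{ij}(a_j+\one_v)$. Then
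\[
X:=\xi_k+W\pm B\one_v=\xi'+(\pm B-\Sigma)\one_v+(W+\Lambda)\,.
\]

As $e_j$ is a $v$-edge, $a_j+\one_v$ equals $\one_{e_j}$ minus at most $m-1$ vectors $\one_z$ with $z\in Z$. So adding $\Lambda$ shifts the coefficients $\eta_e,\eta_z$ by at most $mkt$ in total. This changes their law by at most $mkt/N$ in total variation. Consequently, there is a copy $W'$ of $W$, independent of $(B,\xi',\cJ,\sigma)$, with $\Pr(W'\neq W+\Lambda)\leq mkt/N$. Put $X'=\xi'+(\pm B-\Sigma)\one_v+W'$. By~\eqref{eq:coupling} and data processing,
\[
\Inf(B;X)\leq\Inf(B;X')+O(N^{-1/2})\leq\Inf(B;\Sigma\mp B\mid\cJ)+O(N^{-1/2})\,.
\]
Given $\cJ$, the variable $\Sigma$ has law $\mathrm{Bin}(|\cJ|,1/2)$. The claim follows from Observation~\ref{obs:bit}, since $\Exp\frac1{|\cJ|+1}\leq2/k$ and $\Exp2^{-|\cJ|}\leq\eu^{-k/4}$.
\end{proof}

The step $\zeta_{k+1}$ is a sum of $2mN$ independent terms of the form $\pm B\one_v$. Apply~\eqref{eq:KV} to each term, using Claim~\ref{cla:step} for $v\notin Z$ and the bound $\log2$ for $v\in Z$. This gives
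\[
\phi(\xi_{k+1})-\phi(\xi_k)=O\big(N\beta/k+N\beta\eu^{-k/4}\log t+\sqrt N\big)\,.
\]
Summing over $k<K$, we obtain $\phi(\xi_K)=O(N\beta\log t)$.

Finally, let $Y$ be as in the lemma and independent of $\xi_K$. The coordinates of $\xi_K$ are independent. So~\eqref{eq:KV} and subadditivity of entropy give
\[
\phi(Y)\leq\phi(Y+\xi_K)\leq\phi(\xi_K)+\sum_{v\in V}\Inf\big(Y(v);Y(v)+\xi_K(v)\big)\,.
\]
Each $\xi_K(v)$ is a difference of two independent $\mathrm{Bin}(mK,\beta)$ variables. This binomial law is unimodal with largest atom $O((K\beta)^{-1/2})=O(t^{-2})$. So a shift by at most $2m$ changes the law of $\xi_K(v)$ by $O(t^{-2})$ in total variation. Hence $Y(v)+\xi_K(v)$ can be coupled to agree, except with probability $O(t^{-2})$, with a variable independent of $Y(v)$. By~\eqref{eq:coupling}, each term of the sum is $O(t^{-2}\log t)=O(\beta)$.
\end{proof}

\section{Application to degree thresholds}\label{sec:degree}

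The \emph{relative minimum degree} of an $n$-vertex $k$-graph is its minimum vertex degree divided by $\binom{n-1}{k-1}$. We use the usual inheritance estimate (compare~\cite[Appendix~A]{Lang}). Suppose that this quantity is at least $\alpha+\eps$, and that $\eps s$ is large in terms of $k$. Then a random $s$-set through a given vertex induces relative minimum degree at least $\alpha+\eps/2$, except with probability
\begin{equation}\label{eq:inherit}
2s\exp(-\Omega_k(\eps^2s))\,.
\end{equation}
Indeed, the relative degree of a sampled vertex has mean at least $\alpha+\eps-O_k(1/s)$, and it changes by $O_k(1/s)$ when another vertex is exchanged. So~\eqref{eq:inherit} follows from Azuma's inequality and a union bound.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Put $\delta=\delta_1(\Til_F)$, and let $G$ be the host. Let $s$ be a multiple of $m$ with $\eps s$ large. Consider an $s$-vertex $k$-graph $R$ of relative minimum degree at least $\delta+\eps/2$, and write $H_R=H(F;R)$.

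Blow up $R$ so that all clusters have size within $m$ of a very large integer $b$, except possibly for one cluster of size $1$. The result has relative minimum degree at least $\delta+\eps/2-O(1/s)-O(1/b)\geq\delta+\eps/4$. So it has a perfect $F$-tiling whenever its order is divisible by $m$. Projecting to $R$ expresses the vector of cluster sizes as a sum of vectors $\one_e$ with $e\in H_R$. The size vector $b\one$ shows that $H_R\in\Spa$, and comparison with $(b+1)\one$ shows that $H_R\in\Div$. Comparison with $b\one+\one_u-\one_v$ shows that all transferrals have finite cost. A blow-up with a singleton cluster at $v$ yields a $v$-edge, so $H_R\in\Cov$.

For the first assertion, take $s=D\log n+O(1)$ with a large constant $D$. By~\eqref{eq:inherit}, the digraph $H(F;G)$ satisfies $\Spa\cap\Div\cap\Cov$ $(0.9,1,s)$-robustly. Since $g_m(s)=o(\log n)$, Theorem~\ref{thm:main} applies.

For the second assertion, we show that all transferrals in $H_R$ have cost $O_F(1)$. Let $s_0$ be a large constant multiple of $m$. If $\delta_1(\Div_F)<\delta$, then $H_R$ satisfies $\Div$ $(0.9,1,s_0)$-robustly by~\eqref{eq:inherit}. By Observation~\ref{obs:pair}, every transferral has finite cost in a subdigraph on $s_0+1$ vertices, and hence bounded cost.

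If $\delta_1(\Cov_F)<\delta$, then $H_R$ satisfies $\Cov$ $(0.9,1,s_0)$-robustly. By Lemma~\ref{lem:links}, its links have density $\Omega_F(1)$. A maximal set $U$ of vertices with pairwise disjoint links therefore has bounded size. Map each vertex $v$ to some $\psi(v)\in U$ whose link meets that of $v$, so that $\one_v-\one_{\psi(v)}$ has cost at most $2$. The images of the edges form a digraph on $U$ in which all transferrals have finite, and thus bounded, cost. Each image of an edge has cost at most $2m+1$ in $H_R$. So again all transferrals in $H_R$ have bounded cost.

For any edge $e\in H_R$, the vector $\one-(s/m)\one_e$ is a sum of at most $s$ transferrals. Hence $H_R\in\Div^L$ with $L=O_F(s)$. Take $s=n^{3c}+O(1)$ and $\eps=n^{-c}$ for a small $c>0$. By~\eqref{eq:inherit}, we may apply Theorem~\ref{thm:weights} with $r=1$ and $\mu=1/4$.
\end{proof}

\section{Constructions}\label{sec:constructions}

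\subsection{A barrier in a large cyclic group}
In a divisibility barrier, the vertices carry labels in a group and every edge sums to $0$. We use the group $\ZZ/q\ZZ$ and also allow the sum $1$. This removes the obstruction for integer weights. But if $q\geq n$, a matching has too few edges to reach every residue. The difficulty is to make $q$ so large while typical samples still overcome all three barriers.

Fix a small absolute constant $\eta>0$ and a constant $D$ that is large in terms of $\eta$. Given $m,s,n$ as in Theorem~\ref{thm:lower}, put
\[
b=\lfloor\log s\rfloor,\qquad T=D\log s,\qquad\lambda=T/b\,.
\]
Let $\ell$ be minimal with $q:=b^\ell\geq n$. Then $q\leq bn$, and for small $c$ we have $\ell\leq s/(24mT)$.

\begin{construction}\label{con:cyclic}
For $0\leq i<\ell$, \emph{level $i$} consists of the integers $ab^i$ with $a\in\ZZ$ and $|a|\leq b$. These integers are the \emph{labels}. The labels $\pm b^i$ with $0\leq i\leq\ell$ are \emph{heavy}, and the other non-zero labels are \emph{light}. Give each heavy label to $\lfloor Tn/s\rfloor$ vertices and each light label to $\lfloor\lambda n/s\rfloor$ vertices. Give the label $-1$ to one additional vertex, and the label $0$ to the rest of the $n$ vertices. The edges of $H$ are the $m$-sets whose labels sum to $0$ or $1$ modulo $q$.
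\end{construction}

The labels of all vertices sum to $-1$. A perfect matching would make this sum congruent to one of $0,\dots,n/m$. Since $n/m<q-1$, there is no perfect matching.

For an $s$-set $S$, let $x(a)$ be the number of its vertices with label $a$. Call $S$ \emph{typical} if $|x(a)-T|\leq\eta T$ for every heavy $a$, and if in every level
\[
\sum_{a\text{ light}}|x(a)-\lambda|\leq\eta T\,.
\]
Consider a random $s$-set through a given vertex. For any set $I$ of light labels in one level, Chernoff's bound for the hypergeometric distribution shows that $\sum_{a\in I}x(a)$ is within $\eta T/2$ of $\lambda|I|\leq2T$, except with probability $\exp(-\Omega(\eta^2T))$. The same holds for each heavy label and its target $T$. There are at most $s4^b\leq s^3$ events to consider. So $S$ is typical with probability at least $1-1/s^2$. Theorem~\ref{thm:lower} therefore follows from Lemmas~\ref{lem:con-div} and~\ref{lem:con-spa} below.

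Fix a typical $S$. At most $s/(2m)$ of its vertices have a non-zero label. A label $a$ is \emph{present} if $x(a)>0$. It is \emph{good} if it is zero, if it is heavy, or if it is light and $x(a),x(-a)\geq\lambda/2$. The set of good labels is symmetric and misses at most $4\eta b$ labels of each level.

A \emph{triple} is a multiset of three present labels, with no light label repeated, whose sum is $0$ or $1$ modulo $q$. Together with $m-3$ zeros, each triple is the multiset of labels of an edge of $H[S]$. Let $[a]$ be a formal basis vector for each non-zero label $a$, and let $[0]=0$. We identify a triple $\{a,a',a''\}$ with $[a]+[a']+[a'']$. When working inside level $i$, we divide all labels by $b^i$ and use only triples of sum zero.

Some light labels may be absent from $S$. We get around them by the self-correction idea from linearity testing~\cite{BLR}.

\begin{lemma}\label{lem:con-div}
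We have $H[S]\in\Div^{L}\cap\Cov$ for $L=s^2n$.
\end{lemma}

\begin{proof}
Write $f\sim_pf'$ if $f-f'$ is a signed sum of at most $p$ triples. Work in one level. Suppose that $a$ is present, that $c$ and $a+c$ are good, and that either $a=1$ or $a,c,-a-c$ are distinct. Then the triples $\{a,c,-a-c\}$ and $\{a+c,-a-c,0\}$ give
\begin{equation}\label{eq:add}
[a]+[c]\sim_2[a+c]\,.
\end{equation}

We claim that $[c+d]-[c]\sim_{6d}d[1]$ whenever $1\leq d\leq b$ and $c,c+d$ are good. For $d=1$, this is~\eqref{eq:add}. Let $d\geq2$. There are at least $b$ integers $y\in[-b,b-d]$ with $|y-c|\leq b$. For all but $16\eta b+6$ of them, the labels $y,y+1,y+d,y-c$ are good and~\eqref{eq:add} applies to both $(y-c)+c$ and $(y-c)+(c+d)$. For such a $y$,
\[
[c+d]-[c]\sim_4([y+d]-[y+1])+([y+1]-[y])\,,
\]
and the claim follows by induction.

For each present $a\neq0$, a similar count provides $c$ such that~\eqref{eq:add} applies. In particular, every present label lies in a triple, which gives $H[S]\in\Cov$. The claim also gives $[a]\sim_{8b}a[1]$. In the original scale, this reads $[ab^i]\sim_{8b}a[b^i]$. The triple $\{1,0,0\}$ shows that $[1]\sim_10$. By induction on $i$, we obtain $[b^i]\sim_{O(b^i)}0$. So $[a]\sim_{O(q)}0$ for every present label $a$.

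Consequently, some signed sum of $O(sq)$ edges of $H[S]$ has total weight $x(a)$ on each non-zero label $a$. Since $m\mid s$, we can arrange the same for the label $0$ with $O_m(sq)$ signed copies of an edge whose labels are all zero. The result differs from $\one$ by a sum of $O_m(sq)$ transferrals between vertices $u,v$ with equal labels. Each of these has cost at most $2$, since some edge contains $u$ but not $v$, and replacing $u$ by $v$ gives another edge. Hence $\|\one\|_{H[S]}=O_m(sq)\leq s^2n$.
\end{proof}

\begin{lemma}\label{lem:con-spa}
We have $H[S]\in\Spa$.
\end{lemma}

\begin{proof}
It suffices to find non-negative weights on the non-zero triples that put load $x(a)$ on every non-zero label $a$. Indeed, spread the weight of each triple evenly over the corresponding edges. The total weight is at most $s/(2m)$, so the label $0$ receives load at most $s/2\leq x(0)$. Edges whose labels are all zero supply the rest. Using the triples $\{a,-a,0\}$ last, it is in fact enough to make the residual demand non-negative and symmetric under $a\mapsto-a$. The implicit constants below are absolute.

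First consider the excess $x(a)-\min\{x(a),x(-a)\}$ of each light label $a$. Spread it evenly over the triples $\{a,c,-a-c\}$ of its level in which $c$ and $a+c$ are good and light. There are at least $b/2$ choices of $c$. The total excess in a level is at most $\eta T$, so each good light label receives additional load at most $4\eta\lambda$. The residual demand $x'$ is symmetric and non-negative on the labels that are not good. Moreover,
\begin{align*}
x'(a)&\geq\lambda/3, & |x'(a)-x'(-a)|&\leq4\eta\lambda &&\text{for good light $a$,}\\
x'(a)&\geq T/2, & |x'(a)-x'(-a)|&\leq2\eta T &&\text{for heavy $a$.}
\end{align*}

From now on, work modulo symmetric vectors, so that $[-a]=-[a]$. Use only triples of good labels with sum $0$ modulo $q$. The negative of such a triple is again one. We may therefore use real coefficients of either sign, if we measure the load on a pair $\pm a$ by their absolute values. It remains to represent $\sum_ax'(a)[a]$ with load $O(\eta\lambda)$ on light labels and $O(\eta T)$ on heavy labels.

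Within a level, consider vectors $f=\sum_{0<a<b}f(a)[a]$ supported on good labels, with the norm
\[
\|f\|=\max\big\{4|f(1)|/b,\ \max_{1<a<b}|f(a)|\big\}\,.
\]

\begin{claim}\label{cla:carry}
The vector $f-\big(\frac1b\sum_aaf(a)\big)[b]$ is a real combination of triples of this level, with load $O(\|f\|)$ on each light label and $O(b\|f\|)$ on each heavy label.
\end{claim}

\begin{proof}[Proof of the claim]
Call an integer $0<c<b$ \emph{fine} if $c$ and $b-c$ are distinct, good and light. All but $O(\eta b)$ of these integers are fine. For $0<a,c<b$, let $c'\in\{0,\dots,b-1\}$ be the residue of $a+c$ modulo $b$. Call $(a,c)$ \emph{admissible} if $c$ and $c'$ are fine, $a\neq c$ and $b\nmid a+2c$. If we fix $a$, or a fine $c$, or a fine $c'$, then only $O(\eta b)$ of the corresponding pairs are not admissible.

Let $a$ be good and $(a,c)$ admissible. If $a+c<b$, then $[a]+[c]-[c']$ is the triple $\{a,c,-c'\}$. Otherwise, $[a]+[c]-[c']-[b]$ is the sum of the triples $\{a,c-b,-c'\}$ and $\{c,b-c,-b\}$. So
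\[
f'=f-\frac1b\sum_{(a,c)\text{ admissible}}f(a)\big([a]+[c]-[c']\big)
\]
differs from $f$ by a multiple of $[b]$ and a combination of triples. Since $\sum_a|f(a)|=O(b\|f\|)$, this combination has load $O(\|f\|)$ on light labels and $O(b\|f\|)$ on heavy labels.

The vector $f'$ is again supported on good labels. The terms $[a]$ cancel all but a proportion $O(\eta)$ of each $f(a)$. The terms $[c]-[c']$ affect only fine labels. At a fixed fine label, the two contributions belonging to $a$ cancel for all but $O(\eta b)$ values of $a$. What is left is at most $O(\eta)\|f\|+|f(1)|/b$ in absolute value. Hence $\|f'\|\leq(1/4+O(\eta))\|f\|\leq\|f\|/2$.

Iterating and summing the geometric series represents $f$ up to a multiple of $[b]$, with the stated loads. The linear map $[a]\mapsto a$ vanishes on the triples used, which determines this multiple.
\end{proof}

Apply the claim to the levels $0,\dots,\ell-1$ in turn, carrying the multiple of $[b]$ into the coefficient of $[1]$ in the next level. If the incoming carry is at most $3\eta T$ in absolute value, then $\|f\|\leq20\eta\lambda$, and the outgoing carry is at most $5\eta T/b+2\eta T\leq3\eta T$. At the end, an $O(\eta T)$ multiple of $[b^\ell]$ remains, and $[b^\ell]$ is itself the triple $\{b^\ell,0,0\}$. Each non-zero label lies in at most two levels, so the loads are as required.
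\end{proof}

\subsection{The robustness constant}

\begin{proof}[Proof of Proposition~\ref{pro:constant}]
For (a), choose $\eps>0$ small in terms of $\delta$, and then $m$ large. Take disjoint vertex sets $A$ and $B$ with $|B|=\lfloor(1-\eps)n/s\rfloor$ and $|A|=(m-1)|B|+1$. The edges are the $m$-sets that meet $B$ or avoid $A$. No matching covers $A$. On the other hand, an $s$-set $S$ spans a perfect matching whenever it meets $B$ and $|S\cap A|<m$. For a random $S$ through a given vertex, the first condition fails with probability at most $\eu^{-(1-\eps)(1-1/m)}+o(1)$. By Chernoff's bound, the second fails with probability at most $\exp(-\Omega(\eps^2m))$. The sum of these is less than $1-\delta$.

Part (b) follows from the standard space and parity barriers. The $s$-sets that meet a fixed set of $n/s-1$ vertices give the proportion $1-(1-1/s)^{s-r}-o(1)$. The $s$-sets that have even intersection with a fixed set of odd size $n/2+O(1)$ give $1/2-o(1)$. Neither $s$-graph has a perfect matching.
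\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection*{The order for larger uniformities}
We have determined the order of $\log n_0(m,s)$ only for $m=3$. For $m\geq4$, our bounds differ by the factor $(\log s)^{1-1/\lfloor m/2\rfloor}$, and we conjecture that the lower bound is correct. The exponent arises in Lemma~\ref{lem:entropy}, where the other vertices of a $v$-edge are divided into two halves. A similar halving occurs in bounds for locally decodable codes~\cite{KW}. The lemma takes no advantage of the fact that Proposition~\ref{pro:lattice} concerns a single transferral, and this may leave room for improvement.

\subsection*{Robustness for fixed uniformity}
The constant $1-1/\eu$ is optimal when $m$ is arbitrary, and $\delta^*(r,s)$ is optimal when $m=s$. We do not know the best constant when $m$ is fixed and $s$ tends to infinity.

\subsection*{Error terms}
Does Theorem~\ref{thm:degree} hold with a polynomial error for every tile? It would also be interesting to treat degrees of larger sets. Theorems~\ref{thm:main} and~\ref{thm:weights} remain available there, but such degrees are not preserved by the blow-ups used in Section~\ref{sec:degree}.

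\begin{thebibliography}{99}

\bibitem{AFH} N.~Alon, P.~Frankl, H.~Huang, V.~R\"odl, A.~Ruci\'nski and B.~Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels, \emph{J. Combin. Theory Ser. A} 119 (2012).

\bibitem{BF} J.~Beck and T.~Fiala, ``Integer-making'' theorems, \emph{Discrete Appl. Math.} 3 (1981).

\bibitem{BLR} M.~Blum, M.~Luby and R.~Rubinfeld, Self-testing/correcting with applications to numerical problems, \emph{J. Comput. System Sci.} 47 (1993).

\bibitem{EGJ} S.~Ehard, S.~Glock and F.~Joos, Pseudorandom hypergraph matchings, arXiv:1907.09946.

\bibitem{EW} F.~Eisenbrand and R.~Weismantel, Proximity results and faster algorithms for integer programming using the Steinitz lemma, \emph{ACM Trans. Algorithms} 16 (2020).

\bibitem{Erd} P.~Erd\H{o}s, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964).

\bibitem{FJ} A.~Ferber and V.~Jain, Uniformity-independent minimum degree conditions for perfect matchings in hypergraphs, preprint (2019).

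\bibitem{FHW} W.~Fu, Y.~Han, G.~Wang, J.~Yan, P.~Zhang and Z.~Zhou, Sharp small-deviation inequalities for sums of independent nonnegative random variables, arXiv:2607.23980.

\bibitem{GH} L.~Gan and J.~Han, On the Keevash--Knox--Mycroft conjecture, arXiv:2202.04246.

\bibitem{GHZ} W.~Gao, J.~Han and Y.~Zhao, Codegree conditions for tiling complete $k$-partite $k$-graphs and loose cycles, arXiv:1612.07247.

\bibitem{Han} J.~Han, Decision problem for perfect matchings in dense $k$-uniform hypergraphs, \emph{Trans. Amer. Math. Soc.} 369 (2017).

\bibitem{HT} J.~Han and A.~Treglown, The complexity of perfect matchings and packings in dense hypergraphs, \emph{J. Combin. Theory Ser. B} 141 (2020).

\bibitem{IS} E.~Iceland and A.~Samorodnitsky, On coset leader graphs of structured linear codes, \emph{Discrete Comput. Geom.} 63 (2020).

\bibitem{KV} V.~A.~Kaimanovich and A.~M.~Vershik, Random walks on discrete groups: boundary and entropy, \emph{Ann. Probab.} 11 (1983).

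\bibitem{KT} J.~Katz and L.~Trevisan, On the efficiency of local decoding procedures for error-correcting codes, \emph{Proc. 32nd ACM STOC} (2000).

\bibitem{KM} P.~Keevash and R.~Mycroft, A geometric theory for hypergraph matching, \emph{Mem. Amer. Math. Soc.} 233 (2015).

\bibitem{KW} I.~Kerenidis and R.~de Wolf, Exponential lower bound for 2-query locally decodable codes via a quantum argument, \emph{J. Comput. System Sci.} 69 (2004).

\bibitem{KO} D.~K\"uhn and D.~Osthus, The minimum degree threshold for perfect graph packings, \emph{Combinatorica} 29 (2009).

\bibitem{Lang} R.~Lang, Tiling dense hypergraphs, arXiv:2308.12281.

\bibitem{LS} R.~Lang and N.~Sanhueza-Matamala, A hypergraph bandwidth theorem, arXiv:2412.14891.

\bibitem{LM} A.~Lo and K.~Markstr\"om, $F$-factors in hypergraphs via absorption, \emph{Graphs Combin.} 31 (2015).

\bibitem{MS} A.~Milojevi\'c and B.~Sudakov, Perfect matchings in hypergraphs and Feige's inequality, arXiv:2610.10380.

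\bibitem{MR} M.~Molloy and B.~Reed, Near-optimal list colorings, \emph{Random Structures Algorithms} 17 (2000).

\bibitem{NW} Z.~Nie and J.~Wei, On Feige's conjecture, arXiv:2607.24528.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, Perfect matchings in large uniform hypergraphs with large minimum collective degree, \emph{J. Combin. Theory Ser. A} 116 (2009).

\bibitem{SSV} B.~Sudakov, E.~Szemer\'edi and V.~H.~Vu, On a question of Erd\H{o}s and Moser, \emph{Duke Math. J.} 129 (2005).

\end{thebibliography}

\end{document}
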